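# Deadlock Freedom without Priorities: A Complete Type System and the Decidability Frontier for Cyclic Session Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Type systems for deadlock freedom either forbid cyclic networks or order communications by priorities, and both approaches reject correct programs. We give a compositional system that accepts exactly the deadlock-free programs of a session calculus with cyclic topologies, asynchrony, delegation, choice, general recursion and higher-order closures. Its types record no order between different channels.

We then determine which protocols allow an exact algorithm. For arbitrary programs, deadlock freedom is decidable precisely when the permitted types are non-recursive, and it is (k+1)-EXPTIME-complete at order k. For fixed networks of finite-state threads with unbounded buffers, each protocol gives either a PSPACE problem or an undecidable one, according to a simple graph condition.

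## 1. Introduction

Session types ensure that each channel follows its protocol, but they do not prevent cyclic waiting across channels. Van den Heuvel and Pérez [1] introduced APCP to exclude such deadlocks in asynchronous, recursive, cyclic networks. Like its predecessors, APCP gives a sufficient condition. We ask what compositional information characterises deadlock freedom exactly, and when the property can be decided.

### Previous results

**Sound but incomplete systems.** Linear logic [2, 3] excludes deadlock by excluding cycles. Priorities [4, 5, 6, 1] allow cycles, and extend to higher-order programs [7] and context-free sessions [8]. Kobayashi and Laneve [9] handle unbounded networks by deciding circularity in an abstraction of the program.

**Exact characterisations.** Acclavio, Manara and Montesi [10] characterise deadlock freedom for race-free processes without recursion. Dal Lago et al. [11] use intersection types to characterise a property that also requires the possibility of termination. Global types characterise liveness of multiparty protocols [12, 13] by describing the system as a whole. Nagatomi et al. [14] give a complete reduction to Horn clauses for assertion safety, rather than deadlock freedom.

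**Decidability.** Deadlock freedom is PSPACE-complete for synchronous multiparty typing contexts [15]. For finite-state machines with FIFO queues it is undecidable [16]. It becomes decidable, through vector addition systems, when each channel's language lies in a set w₁\*…wₙ\* [17].

### New results

A type is *finite* if it is non-recursive. Programs with finite types may still run forever and create unboundedly many processes and channels. The *order* of a type is the nesting depth of closure types in it.

**Theorem A.** A program is deadlock-free if and only if it has a certificate in the compositional system of Section 3. Every process definition has a principal type. For closure-free programs, the same rules read coinductively characterise lock freedom.

**Theorem B.** Deadlock freedom is decidable for programs with finite types. For each k ≥ 0, it is (k+1)-EXPTIME-complete for finite types of order at most k. At order 0, lock freedom is also EXPTIME-complete.

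**Theorem C.** Let 𝒯 be a set of types closed under duals and payload types. If 𝒯 contains any infinite type, then deadlock freedom of programs over 𝒯 is not recursively enumerable.

The last theorem concerns fixed networks with recursive protocols, such as Milner's scheduler in [1]. Call a cycle of a protocol *one-way* if all its messages travel in the same direction. Call the protocol *tame* if no path leaves a one-way cycle and later returns to it.

**Theorem D.** Deadlock freedom is PSPACE-complete for fixed networks of finite-state threads with tame protocols. For every protocol T that is not tame, it is undecidable even when all channels have protocol T.

To my knowledge these results are new. Since a sound system can accept only deadlock-free programs, Theorem A covers every program of this calculus that any such system accepts.

### The idea

We describe a process by a relation between the histories of its channels, with no record of how those histories interleave. Such relations are known to be inexact [18]. Feedback admits impossible behaviours in which a message causes itself.

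For deadlock, this inexactness is harmless. An attempt to execute an impossible behaviour gets stuck, so a spurious deadlock witnesses a real one.

Related observations appear in Wadge's analysis of dataflow [19] and in the state-equation analysis of certain Petri nets [20]. Our rules resemble Atkey's relational semantics [21]. We treat closures by intersection types, as in higher-order model checking [22].

## 2. The calculus

Types are regular, possibly infinite, trees. Label sets L are finite and nonempty, and a tilde denotes a tuple.

```
A ::= ⊕{ℓ(T̃_ℓ)}_{ℓ∈L}  |  &{ℓ(T̃_ℓ)}_{ℓ∈L}         T ::= A  |  ⟨T̃⟩
```

An endpoint of type ⊕{…} sends one message, consisting of a label ℓ and payloads of types T̃_ℓ. An endpoint of type &{…} receives one. The dual Ā swaps the outermost connective. As in APCP, a session continues on an endpoint carried by the message.

The type ⟨T̃⟩ describes a reusable closure, and we also call T̃ its payload types. Every type must have finite order, so type recursion does not pass through ⟨ ⟩.

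```
P ::= 0 | P ∥ Q | (νxy)P | x↔y | x!ℓ(ũ).P | x?{ℓ(z̃).P_ℓ}_ℓ
    | P + Q | X(ũ) | V(ũ)
V ::= f | λz̃.P              u ::= x | V
```

A *program* consists of finitely many definitions X(z̃) = P_X and a closed process Main. Inputs and outputs are called *guards*, and x is their *subject*. An output with continuation 0 is asynchronous and is written x!ℓ(ũ). All our lower bounds use only asynchronous outputs.

Programs are annotated with types and well typed in the usual linear sense:

- Each endpoint is used exactly once in each branch: as a subject, as a payload or argument, or in a forwarder x↔y.
- The two names in (νxy) and in x↔y have dual types.
- Payloads and arguments have their declared types, and an input has a branch for every label.
- Closure variables f are unrestricted. A closure λz̃.P has no free endpoints.

There is no restriction on topology.

Structural congruence ≡ consists of α-conversion, the commutative monoid laws for ∥, scope extrusion, exchange of restrictions, and symmetry of (νxy) and ↔. Reduction is closed under ≡, ∥ and ν, and preserves typing.

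```
(νxy)(x!ℓ(ũ).P ∥ y?{ℓ(z̃).Q_ℓ}_ℓ) → P ∥ Q_ℓ{ũ/z̃}
(νxy)(x↔z ∥ P) → P{z/y}  (z ≠ y)        (νxy)(x↔y) → 0
P₁ + P₂ → Pᵢ       X(ũ) → P_X{ũ/z̃}       (λz̃.P)(ũ) → P{ũ/z̃}
```

Up to ≡, a closed process is a restricted parallel composition of *components*: guards, forwarders, sums, calls and applications.

A *deadlock* is a closed process that is irreducible and not congruent to 0. Equivalently, it has at least one component, all its components are guards, and no channel has both ends as subjects. A program is *deadlock-free* if Main cannot reduce to a deadlock.

APCP without priorities embeds in this calculus. Read A⊗B as ⊕{∗(Ā,B̄)} and A⅋B as &{∗(A,B)}, treat selection and branching likewise, and erase names of the closed type •. We count unfolding a call as a step, whereas [1] treats it as a congruence. The two conventions agree on deadlock freedom when recursive calls occur under inputs.

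## 3. The complete type system

### 3.1 Rules

An *outcome* describes what eventually happens to a name.

- An outcome of a session type is **noS** (no sender arrives), **noR** (no receiver arrives), or ℓ(t̃), where t̃ are outcomes of T̃_ℓ. Dual types have the same outcomes.
- An outcome of ⟨T̃⟩ is a finite set of pairs (t̃,b), where t̃ are outcomes of T̃ and b ∈ {0,1}.

Outcomes and derivations are finite, except in Section 3.4.

A valuation ρ maps names to outcomes of their types. We derive judgments ρ ⊢ u : t and ρ ⊢ P : b. The flag b = 1 says that something is left waiting.

```
(End)  ρ ⊢ x : ρ(x)
(Var)  ρ ⊢ f : t            if t ⊆ ρ(f)
(Lam)  ρ ⊢ λz̃.P : t         if t ⊆ t′ and ρ[z̃↦s̃] ⊢ P : b for each (s̃,b) ∈ t′

(Nil)  ρ ⊢ 0 : 0
(Fwd)  ρ ⊢ x↔y : 0          if ρ(x) = ρ(y)
(Par)  ρ ⊢ P ∥ Q : b∨c      if ρ ⊢ P : b and ρ ⊢ Q : c
(New)  ρ ⊢ (νxy)P : b       if ρ[x↦t, y↦t] ⊢ P : b for some t
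(Sum)  ρ ⊢ P₁+P₂ : b        if ρ ⊢ Pᵢ : b for some i
(Out)  ρ ⊢ x!ℓ(ũ).P : b     if ρ(x) = ℓ(t̃), ρ ⊢ ũ : t̃ and ρ ⊢ P : b
(In)   ρ ⊢ x?{ℓ(z̃).P_ℓ} : b if ρ(x) = ℓ(t̃) and ρ[z̃↦t̃] ⊢ P_ℓ : b
(Call) ρ ⊢ X(ũ) : b         if ρ ⊢ ũ : t̃ and [z̃↦t̃] ⊢ P_X : b
(App)  ρ ⊢ V(ũ) : b         if ρ ⊢ ũ : t̃ and ρ ⊢ V : {(t̃,b)}
(Wait) ρ ⊢ G : 1            if G is an input on x and ρ(x) = noS,
                            or G is an output on x and ρ(x) = noR
```

Rule (New) has no priority or acyclicity condition. Rule (Wait) constrains only the subject of the guard.

A *signature* Θ assigns to each definition X a set of pairs (t̃,b), called its type. Write ⊢_Θ for the system in which the last premise of (Call) is replaced by (t̃,b) ∈ Θ(X). This system is compositional, since every remaining premise concerns an immediate subterm.

The signature is *valid* if [z̃↦t̃] ⊢_Θ P_X : b always implies (t̃,b) ∈ Θ(X). A **certificate** is a valid signature for which ⊢_Θ Main : 1 is not derivable.

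Put Θ₀(X) = {(t̃,b) : [z̃↦t̃] ⊢ P_X : b}. Then ⊢_{Θ₀} coincides with ⊢, so Θ₀ is valid. By induction on derivations, every valid signature contains Θ₀. Thus Θ₀ gives the principal types, and a certificate exists exactly when ⊢ Main : 1 is not derivable.

For closure-free programs the rules are Horn clauses over first-order terms, with one predicate for each subterm.

### 3.2 Soundness and completeness

**Lemma 1.** Derivability is invariant under ≡. If ũ consists of endpoints and closed closures, then ρ ⊢ P{ũ/z̃} : b holds if and only if ρ ⊢ ũ : t̃ and ρ[z̃↦t̃] ⊢ P : b for some t̃.

*Proof.* Invariance holds because judgments depend only on free names, ∨ is associative and commutative with unit 0, and (New) and (Fwd) are symmetric.

Substituting an endpoint is a renaming. Consider substituting a closed V for f. For "if", replace each (Var) leaf f : s by the derivation of V : t. Its final (Lam) instance also proves V : s, since s ⊆ t.

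For "only if", let t be the union of the finitely many outcomes assigned to the substituted copies of V. Pooling their premises proves V : t. Now replace each copy by a (Var) leaf. ∎

**Lemma 2.** Let P be closed and P → Q.

1. If ⊢ Q : b, then ⊢ P : b.
2. A derivation of ⊢ P : b yields one of ⊢ Q : b, provided that a step resolving a sum takes the summand chosen in the derivation.

*Proof.* Consider a communication. For (1), Lemma 1 provides outcomes t̃ for the payloads. Give the channel the outcome ℓ(t̃), and apply (Out) and (In).

For (2), both subjects have the same outcome. It is not noS, since then no rule applies to the output. It is not noR, since then no rule applies to the input. So it is ℓ(t̃), the two guards use (Out) and (In), and Lemma 1 applies.

For calls and applications, both directions follow from Lemma 1. In an application, the relevant premise of (Lam) is the one for the pair (t̃,b) named in (App).

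In (νxy)(x↔z ∥ P), the rules force y and z to have the same outcome, so the step is a renaming. Both (νxy)(x↔y) and 0 have exactly the flag 0. Sums are immediate. ∎

A run is *guided* by a derivation if each step transforms the current derivation as in Lemma 2(2). A guided run can be extended whenever its last process is reducible.

**Lemma 3.** Every guided run is finite.

*Proof.* Without closures, each step removes a rule instance other than (Nil), (Par) and (New), and copies nothing.

With closures, subderivations are copied, and their outcomes may justify one another in a cycle through channels. We use a reducibility argument in the style of Tait, taken relative to one fixed run. Let D be the initial derivation.

*Activations.* The *root* is an activation with body D. Each application step starts a new activation. Its body is the selected premise of (Lam), regarded as a subderivation of D before substitutions.

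Every component has an *owner*. Initial components belong to the root, and those produced by an application step belong to the new activation. All others inherit the owner of the component they came from. The *parent* of an activation is the owner of the application that started it. The *region* of an activation a consists of a and its descendants.

Consuming a component owned by a uses up a rule instance of a's body that lies outside every (Lam). Hence a takes part in finitely many steps and has finitely many children. It suffices to prove that the root's region is finite.

*Closures.* Each outermost (Lam) instance in a's body gives a closure *created by* a. We identify a closure with its copies. Its *environment* consists of the closures substituted for its free variables. An activation has the environment of the closure that was applied. The root has the empty environment.

The *imports* of a are the closures among its arguments, together with those communicated into its region from outside. Its *exports* are the closures communicated out of its region.

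If a is an activation of a closure of order k, its imports and exports have order below k. Indeed, every channel with exactly one end in the region has order below k:

- Initially such channels come from the arguments, since closures capture no endpoints.
- A communication across the boundary transfers payloads of order below k.
- A forwarder step merges two channels of the same order. The result crosses the boundary only if one of the two did.
- No other step moves an endpoint across the boundary.

We may therefore define, by induction on order, a closure to be *good* if each of its activations a satisfies:

(i) an export of a is good if all earlier imports of a are good;

(ii) the region of a is finite if all imports of a are good.

*Claim.* Every activation a whose environment is good satisfies (i) and (ii).

We use induction on the height of a's body. The induction hypothesis gives:

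(∗) every closure created by a whose environment is good is itself good.

Consider the events at which a closure is bound to a variable of a, applied by a, imported by a child of a, or exported by a. We show by induction on time that this closure is good, as long as all imports of a so far are good. It has one of three sources.

- It is an import of a. Then it is good by assumption.
- It comes from a component owned by a. If it is the value of a variable, it belongs to a's environment or was bound earlier, so it is good. Otherwise a created it with such values as its environment, and (∗) applies.
- It is an export of a child a′. The closure applied to start a′ and all earlier imports of a′ are good by the induction on time. So (i) for a′ applies.

This proves (i). If all imports of a are good, then each child is an activation of a good closure and has only good imports. Each child therefore has a finite region. There are finitely many children, which proves (ii) and the claim.

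The root has an empty environment and no imports, so its region is finite. ∎

**Theorem 4.** A closed process P can reach a deadlock if and only if ⊢ P : 1.

*Proof.* In a deadlock, at most one end of each channel is a subject. Give the channel the outcome noS if an input waits on it, and noR otherwise. Every component then satisfies (Wait), so the deadlock has flag 1. By Lemma 2(1), so does every process that reaches it.

Conversely, suppose ⊢ P : 1. By Lemma 3, a maximal guided run ends in an irreducible Q with ⊢ Q : 1. Since 0 has only the flag 0, Q is a deadlock. ∎

This proves the deadlock part of Theorem A. Together with Lemma 2, it gives a fact that we use below.

**Corollary 5.** A step that does not resolve a sum does not change whether a process can deadlock.

### 3.3 Example: rings of every size

Write x?a;P for x?{a(x).P}, and y!a;P for (νy′z)(y!a(z) ∥ P{y′/y}). The following program builds a ring of arbitrary size and circulates a token.

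```
Relay(x,y) = x?a; y!a; Relay(x,y)
Line(x,y)  = Relay(x,y) + (νuv)(Line(x,u) ∥ Line(v,y))
Main       = (νxy)(y!a; Line(x,y))
```

Give both definitions the type consisting of all ((aⁿ(noS), t), 1) such that t = aᵐ(noS) implies m ≥ n.

This is valid for Relay. The input either waits, so that n = 0, or adds one a to x. In the second case the output either gives y the outcome noR or adds one a to y. It is valid for Line by transitivity.

In Main, x and y must share an outcome aⁿ(noS). The initial output then forces the second argument of Line to be aⁿ⁻¹(noS), which the type excludes. So the signature is a certificate.

### 3.4 Lock freedom

A component that runs forever can hide another that is stuck. Lock freedom excludes this.

A maximal run is *fair* if every forwarder, sum and call that becomes a component is eventually reduced, and no two guards remain forever on the two ends of one channel. A program is *lock-free* if, in every fair run, every guard that becomes a component is eventually consumed.

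**Theorem 6.** A closure-free program fails to be lock-free if and only if Main has a derivation containing (Wait). Here derivations and outcomes may be infinite, and flags are ignored.

*Proof.* Lemma 2(2) applies unchanged to these derivations. Given one containing (Wait), take a guided run that always reduces the oldest redex. This run is fair.

Suppose all its guards were consumed. By induction along the finite path to the (Wait) instance, the waiting guard would become a component. But a guided step never consumes a guard that uses (Wait), a contradiction.

Conversely, take a fair run with a guard that is never consumed. Put two channels in the same class if forwarder steps eventually merge them. A communication destroys its channel, so it ends the life of the whole class. Thus each class communicates at most once.

Define the outcome of a class corecursively. If the class communicates ℓ(ũ), its outcome is ℓ(t̃), where t̃ are the outcomes of the classes of ũ. Otherwise its outcome is noS if an input on it ever becomes a component, and noR if none does. By fairness, a class that never communicates cannot acquire both an input component and an output component.

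Now follow each component through the run. Use the corresponding rule if it is reduced, and (Wait) if it is a guard that is never consumed. The chosen outcomes satisfy every side condition. ∎

This completes Theorem A.

## 4. Finite types: proof of Theorem B

Let exp₀(n) = n and exp_{j+1}(n) = 2^{exp_j(n)}. Types are written out as trees.

### Upper bounds

Fix k, and let n be the size of the program. A type of order 0 has at most 2^{poly(n)} outcomes. Each level of closure types adds one powerset. So a type of order at most k has at most exp_{k+1}(poly(n)) outcomes.

Every judgment in a derivation for Main concerns a subterm of the program. Restrict valuations to free names. There are then exp_{k+1}(poly(n)) judgments and rule instances. Compute the least set of judgments closed under the rules, and apply Theorem 4.

Suppose we fix a finite set of finite types and bound the number of parameters of definitions and of free names of subterms. Then there are only O(n) rule instances, and Horn propagation decides deadlock freedom in **linear time**.

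For lock freedom at order 0, first compute the greatest fixed point J of the rules. It consists of the judgments that have a possibly infinite derivation. Mark the conclusions of (Wait). Then repeatedly mark the conclusion of any rule instance whose premises all lie in J and include a marked judgment. By Theorem 6, the program is lock-free exactly when no judgment for Main is marked. This takes exponential time.

### Lower bounds

We adapt Jones's higher-order counters [23].

A bit is an endpoint of type &{0(),1()}. Branching on a bit is an input. Copying, discarding and Boolean gates are processes of constant size. A function returns its result on an extra channel, on which the caller waits. In this way we can write call-by-value recursive programs, provided that closures capture no bits. The overhead is polynomial, and no continuation closures are needed.

Let N_j = exp_{j+1}(m). We represent integers modulo N_j by *level-j numerals*, with operations zero, succ, pred and isZero. Write max for pred(zero).

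At level 0, numerals are m-tuples of bits and the operations are circuits. A numeral at level j+1 is a closure f that maps each level-j numeral i to the i-th binary digit. It has order j+1. For c ∈ {0,1}, define:

```
below_c(f,i) = if isZero(i) then true
               else f(pred i) = c and below_c(f, pred i)
zero         = λi. 0
succ(f)      = λi. f(i) xor below_1(f,i)
pred(f)      = λi. f(i) xor below_0(f,i)
isZero(f)    = (f(max) = 0) and below_0(f,max)
```

These closures capture only other closures.

Take a language in (k+1)-EXPTIME, a deterministic one-tape machine for it, and an input. Choose m polynomial in the input length so that the machine halts in fewer than N_k steps on a circular tape of length N_k. Assume that it halts at cell 0 and stays there.

Let cell(t,i) be the content of cell i at time t, including the control state if the head is there. Here t and i are level-k numerals:

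```
cell(t,i) = if isZero(t) then initial(i)
            else δ(cell(t−1,i−1), cell(t−1,i), cell(t−1,i+1))
```

The function initial uses one zero test and one predecessor for each input symbol.

Main computes cell(max,zero). It enters a fixed deadlock if the state is accepting, and becomes 0 otherwise. All functions terminate and consume their bits, and the program has no sums. By Corollary 5, it is deadlock-free exactly when the machine rejects. The program has polynomial size and order at most k.

For k = 0 the same reduction works for lock freedom. A reachable deadlock violates lock freedom. If instead the program reduces to 0, no derivation for it contains (Wait), because guided closure-free steps preserve such an instance. ∎

## 5. Infinite types: proof of Theorem C

Call a word over {inc, dec, reset} *executable* if it keeps a counter nonnegative, starting from 0.

Schmitz and Zetzsche [24, Theorem 1] prove that control-state reachability is undecidable for pushdown automata with one such counter. Converting the automaton to a grammar, it is undecidable whether a context-free grammar G generates an executable word.

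**Rounds.** Since 𝒯 contains an infinite regular type, it contains types A₀, A₁, …, A_m = A₀, with m ≥ 1, such that A_{i+1} is a payload of A_i under some label ℓ_i. All of them are session types, because orders are finite. Let O be the output type among A₀ and Ā₀, and let I be the input type.

For each tuple of types needed, define Ω(z̃) = Ω(z̃). Let Stop(z̃) abbreviate (νuv) u?{ℓ(w̃).Ω(z̃,v,w̃)}_ℓ, with u : I. This process holds z̃ and never moves.

The macro round(x);P follows the cycle on x and then runs P. At stage i:

- If x has an output type, create a channel. Send ℓ_i asynchronously, with one end in the position of A_{i+1}. Continue with the other end as x.
- If x has an input type, receive ℓ_i. Continue with the payload in that position as x. Any other label leads to Ω.

All other endpoint payloads come from fresh channels, both ends of which are given to Stop processes. Closure payloads are λz̃.Ω(z̃).

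One pass either preserves or swaps the types I and O. By going round twice if necessary, we make a round preserve them. Two partners that each play a round on the same channel both finish, leaving only Stop processes behind.

**Cells.** For x : O and y : I, define the macros

```
Dec(x,y)    = round(x); x↔y
Inc(x,y)    = round(y); x↔y
Reset(x,y)  = y?{ℓ(w̃).Ω(x,w̃)}_ℓ
(C·C′)(x,y) = (νuv)(C(x,u) ∥ C′(v,y))
```

A word denotes the composition of its cells, and the empty word denotes x↔y. Each nonterminal of G becomes a definition whose body is the sum of its productions. We may assume that every nonterminal has a production. Put

```
Ring(w) = (νxy)(Reset·w)(x,y),        Main = Ring(start symbol).
```

Main can deadlock if and only if Ring(w) can deadlock for some w ∈ L(G). One direction holds because Main reduces to every such Ring(w). For the other, take a derivation of ⊢ Main : 1 and make only the guided steps that expand the grammar. By Lemma 3 this ends in some Ring(w), still with flag 1.

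The composition Inc·Dec reduces to a forwarder and some Stop processes. By Corollary 5, we may therefore cancel factors inc·dec until none remains. Cancellation also preserves executability. There are two cases.

- **No dec remains.** Then w is executable. All remaining cells and Stop processes are input guards, so the ring is a deadlock.
- **Some dec remains.** The first one immediately follows a reset, so w is not executable. That Dec sends a message to that Reset, which becomes Ω. By Corollary 5, the ring cannot deadlock.

So Main can deadlock exactly when G generates an executable word. Reaching a deadlock is recursively enumerable, and we have shown that it is undecidable. Hence deadlock freedom is not recursively enumerable. ∎

In particular, the single stream type μX.⊕{a : X}, which carries no data and offers no choice, already rules out a complete system with finite, checkable certificates.

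## 6. Fixed networks: proof of Theorem D

A *protocol* is a finite deterministic automaton in which every state is reachable. Each state with outgoing edges belongs to one of the two ends of the channel, which sends the next label. The other states are final. These are the usual recursive session types without delegation.

A *thread* is a finite-state process holding a fixed set of endpoints. In each state it sends a label, branches on an input from one endpoint, chooses internally, or has terminated. Its state determines the protocol state of each of its endpoints. It follows those protocols, and terminates only when all are final.

A *network* is a finite set of threads whose endpoints are paired into channels. A thread may hold both ends of a channel. Each channel has an unbounded FIFO queue in each direction, as implemented by the notation of Section 3.3. A deadlock is a configuration in which no thread can move and some thread has not terminated.

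Formally, a one-way cycle is a simple cycle whose states all belong to the same end. A protocol is tame if no edge outside such a cycle starts on the cycle and leads back to it.

The protocols of Milner's scheduler are tame. So are alternating request–response loops with arbitrary choices, and the list protocol μX.⊕{item : X, done : end}. The protocol μX.⊕{item : X, flush : &{ack : X}} is not tame.

### 6.1 Removing causality

The next lemma is the analogue of Theorem 4 for networks.

**Lemma 7.** A network can deadlock if and only if there are finite paths, one through each thread from its initial state, such that:

(a) for every queue, the word read is a prefix of the word written;

(b) each path ends in termination, or at an input whose queue has equal read and written words;

(c) some path ends at an input.

*Proof.* A run to a deadlock supplies such paths.

Conversely, run the threads along the given paths for as long as possible. A thread that stops before the end of its path is at an input. Its queue is empty, since by (a) any available label would be the expected one. A thread that finishes its path has terminated or, by (b), faces an empty queue. By (c), not all threads have terminated. ∎

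### 6.2 Tame protocols

Call an edge a *stream edge* if it lies on a one-way cycle. In a tame protocol, at most one stream edge leaves each state. A walk that leaves a one-way cycle never returns to it.

We build a machine M with integer counters. Its finite control stores:

- the state of every thread;
- for each queue, a word of non-stream edges, no longer than the number of edges in the protocol;
- for each channel, the set of one-way cycles that their reader has left.

There is one counter for each channel and each one-way cycle of its protocol.

Non-stream edges are written to and read from the stored words in FIFO order. Writing a stream edge increments its counter. Reading one decrements the counter **without a test**, so counters may become negative.

M accepts when all of the following hold:

1. Every thread has terminated or is at an input, and at least one is at an input.
2. Every counter is nonnegative, and is zero if the reader has left its cycle.
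3. For each queue on which a thread waits, the stored word is empty and that queue's counters are zero.

**Lemma 8.** M has an accepting run if and only if the network can deadlock.

*Proof.* In a real run, the content of a queue is a path in the protocol whose edges all have the same sender. This follows by induction on the run. Such a path cannot repeat a non-stream edge, so it respects the length bound. Hence M can follow a run to a deadlock, and it then accepts.

Conversely, take an accepting run and fix a channel. Its two ends perform walks in the protocol. Let z be their longest common prefix.

Suppose both walks continue after z. Let the sender take edge e and the reader take edge e′ ≠ e. There are four cases.

- Both are stream edges. This is impossible, since they leave the same state.
- Neither is a stream edge. This contradicts the FIFO order of the stored word.
- Only e is a stream edge. The reader has left that cycle and the sender has taken more steps on it. Its counter is positive, contradicting condition 2.
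- Only e′ is a stream edge. The sender has left that cycle for good and the reader has taken more steps on it. Its counter is negative, contradicting condition 2.

So one walk equals z. The rest of the other walk contains no read: a non-stream edge would not have been available, and a stream edge would leave a negative counter. This proves (a) of Lemma 7.

The number of unread labels in a queue is the length of its stored word plus the sum of its counters. Thus conditions 1 and 3 give (b) and (c). ∎

**Space bound.** Let n be the size of the network, including its protocols. M has N ≤ 2^{poly(n)} control states and d ≤ poly(n) counters.

Cut an accepting run at the first visit to each control state, and remove simple cycles from each segment. What remains is a path of length at most N² that visits the same states and has the same end. The removed cycles can be reinserted with any multiplicities, because counters are tested only at the end.

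These cycles have at most (2N+1)^d distinct effects on the counters. Acceptance imposes d linear constraints on their multiplicities, with coefficients and constants of absolute value at most N².

We use Papadimitriou's bound [25]. If d integer linear equations in r unknowns, with entries of absolute value at most a, have a solution in ℕ, then they have one with entries at most r(da)^{2d+1}. After adding slack variables, this gives an accepting run of length 2^{poly(n)}.

Guess that run step by step, keeping the counters in binary. This uses polynomial space. Savitch's theorem gives the PSPACE bound.

**Hardness.** Use the tame protocol μX.⊕{0 : B, 1 : B}, where B = &{ok : X}. A thread holding both ends of such a channel can store one bit as a pending label. It reads the label, exchanges ok, and writes a new label.

With polynomially many channels and states, one thread simulates a linear-space Turing machine. On acceptance it reads from an empty queue, and otherwise it runs forever. This proves PSPACE-hardness.

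The upper bound is specific to deadlock. With the list protocol, one thread can simulate a vector addition system, using done for a final zero test. So reachability of a given thread state in tame networks is Ackermann-hard [26].

### 6.3 All other protocols

Suppose T is not tame. Then some state q has a one-way cycle u and a closed walk v with different first labels, say a and b.

One thread holds both ends of three channels of protocol T. It can *play* any walk on an empty channel, by sending each label from the appropriate end and immediately reading it at the other. It first plays each channel to q.

A channel represents the number n when its queue contains uⁿ. To increment the number, the thread writes u.

To *drain* a channel, the thread writes b and then repeatedly reads one label:

- On a, it reads the rest of u and counts one iteration.
- On b, it plays the rest of v and stops.

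Draining performs exactly n iterations and leaves the channel empty at state q. Labels that cannot occur lead to a looping state.

To test a counter for zero and decrement it otherwise, drain it into the third channel. Skip the first increment, and remember whether there was one. Then drain the third channel back.

The thread can thus simulate any two-counter machine without blocking. If the machine halts, the thread reads from the empty third channel. The network deadlocks exactly when the machine halts. This proves Theorem D. ∎

## 7. Scope

The results depend on linearity: each channel has one sender and one receiver. They do not cover races on shared channels. Closures model replicated servers that are available as soon as they are created, but not servers whose receiving end is delegated or installed later. Lock freedom is treated only without closures.

With recursive types, certificates may be infinite relations, as in Section 3.3. Theorem C shows that no effectively checkable notation can certify every deadlock-free program.
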